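# On multistopping problems for strongly dependent sequences and the Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of maximizing the expected best value among $m$ stops when large observations come in clusters and the past stays informative about future extremes. The limit model is a Cox cluster process whose intensity is learned during the observation. Its optimal stopping curves are random and solve a system of backward stochastic equations. We prove an approximation theorem for this model and apply it to the two-dimensional discrete Gaussian free field, read site by site. For every $m$, the optimal value differs from the expected maximum by a quantity which converges to a finite constant. For one stop this constant is, up to a scale factor, the sum of Euler's constant, a cluster term and a minimal relative entropy with respect to the critical Liouville measure. As $m$ grows, the constant tends to zero, but not faster than exponentially.

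## 1. Introduction

A sequence $X_1,\dots,X_n$ is observed term by term. The observer may stop $m$ times and receives the best selected value. The value of the problem is

$$\sup E[X_{T_1}\vee\dots\vee X_{T_m}],\tag{1.1}$$

taken over stopping times $T_1<\dots<T_m\le n$. Faller and Rüschendorf (2011) solve (1.1) approximately under two main hypotheses: the rescaled extremes converge to a Poisson process, and future extremes are asymptotically independent of the past. They name further dependent sequences and cluster limits as goals for later work.

Both hypotheses fail for logarithmically correlated fields. Our aim is to develop an approximation method which needs neither of them, and to solve (1.1) for the basic example of this class. Let $h$ be the discrete Gaussian free field on $\{1,\dots,N-1\}^2$ with zero boundary values. Its covariance is the Green function of simple random walk. Put

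$$g=2/\pi,\qquad \alpha=2/\sqrt g,\qquad b_N=2\sqrt g\log N-\tfrac34\sqrt g\log\log N .$$

The expected maximum of $h$ is $b_N+\kappa_\infty+o(1)$ [Bramson, Ding and Zeitouni (2016)]. Let the sites be read row by row. We prove that for every $m$

$$\sup E[h_{T_1}\vee\dots\vee h_{T_m}]=b_N+\kappa_m+o(1).\tag{1.2}$$

The constant $\kappa_m$ is determined by backward equations driven by the critical Liouville measure $Z$ on $D=(0,1)^2$. For one stop we obtain

$$\alpha(\kappa_\infty-\kappa_1)=\gamma+\log\frac1\theta+\min_{\mu\text{ adapted}}E\,H\Big(\mu\,\Big|\,\frac Z{Z(D)}\Big).\tag{1.3}$$

Euler's constant $\gamma$ is the entire loss for i.i.d. Gumbel variables. The number $\theta<1$ measures how well one can stop inside a cluster. The last term, a relative entropy, is the cost of not knowing $Z$ in advance. Its unique minimizer gives the limit law of the optimal stopping site. For many stops we show

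$$e^{-Cm}\le\kappa_\infty-\kappa_m\le Ce^{-c\sqrt m}.\tag{1.4}$$

We do not determine the exact order in (1.4).

Asymptotic solutions for i.i.d. sequences were given by Kennedy and Kertz (1991). The approximation by a Poisson stopping problem was developed in Kühne and Rüschendorf (2000). Kühne and Rüschendorf (2003, 2004) extended it, for one stop, to weakly dependent sequences and to Poisson cluster limits, in particular for moving averages. In these papers the limiting stopping curves are deterministic. Comparisons of $m$ stops with the maximum for independent variables go back to Assaf and Samuel-Cahn (2000). The relative loss is at most exponentially small in $m$ [Ezra, Feldman and Nehama (2018)], and at most $m^{-cm}$ in the i.i.d. case [Harb (2025)]. By (1.4), superexponential decay does not occur for the free field.

That stopping values converge when the filtrations converge along with the rewards is an idea of Aldous (1981); see Coquet and Toldo (2007). The difficulty here is that a cluster collapses to one instant of the limit, while decisions have to be made inside it. As in Basrak and Segers (2009), we mark each large value with its neighborhood. Backward equations for stopping at Poisson times appear in Liang (2015). Entropy has been added to stopping problems as a regularization [see, e.g., Dianetti, Ferrari and Xu (2024)], whereas in (1.3) it comes from the Gumbel law. On the extremes of the free field we rely mainly on Biskup and Louidor (2018, 2020).

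Section 2 contains the recursion for finite problems and a stability result. In Section 3 we solve the limit problem, and in Section 4 we derive the entropy formula. Section 5 gives the approximation theorem, which makes no Gaussian assumption. Its main step is the convergence of the observer's information at each exceedance. In Section 6 we verify the conditions for the free field and prove (1.2)–(1.4) (Theorem 6.1). We also obtain convergence in the best choice problem with $m$ stops.

## 2. Selection problems for finite sequences

A *selection* for a filtration $\mathcal B_1\subset\dots\subset\mathcal B_n$ is an adapted $\{0,1\}$-valued sequence $a$ with $\sum a_k\le m$. In (1.1), selections give the same value as stopping times, since unused stops can be spent on the last observations.

Let $\pi(a)$, $a\in\{0,1\}^n$, be integrable payoffs, not necessarily adapted. By backward induction, the supremum of $E\pi(a)$ over selections is attained and equals $EW_1$, where

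$$W_{n+1}=\pi,\qquad W_k(a_1,\dots,a_{k-1})=\max_{a_k:\ a_1+\dots+a_k\le m}E[W_{k+1}(a_1,\dots,a_k)\mid\mathcal B_k].\tag{2.1}$$

Fix a $\sigma$-field $\mathcal H$. For $\mathcal B\subset\mathcal H$ and arbitrary $\sigma$-fields $\mathcal B^N$, write $\mathcal B^N\to\mathcal B$ if

$$E[\xi\mid\mathcal B^N]\to E[\xi\mid\mathcal B]\quad\text{in }L^1\text{ for all }\xi\in L^1(\mathcal H).$$

**Proposition 2.1 (Stability of values).** *Suppose that $\mathcal B^N_k\to\mathcal B_k$ for $k\le n$, and that $\pi^N(a)\to\pi(a)\in L^1(\mathcal H)$ in $L^1$ for all $a$. Then the optimal values converge.*

*Proof.* Conditional expectations are contractions of $L^1$. Hence (2.1) gives $W_k^N\to W_k$ in $L^1$ by backward induction. ∎

Call a random variable *attainable* if it is a limit in probability of $\mathcal B^N$-measurable variables. The bounded attainable variables form an algebra closed under bounded convergence. So if $\mathcal B$ is generated by attainable variables, then all $\mathcal B$-measurable variables are attainable.

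**Lemma 2.2.** *We have $\mathcal B^N\to\mathcal B$ under the following two conditions.*

(a) *$\mathcal B$ is generated by attainable variables.*

(b) *For all $\xi$ in a set with dense span in $L^1(\mathcal H)$ and all $\varepsilon>0$, there is $\xi'\in L^1(\mathcal B)$ with $\limsup_N\|E[\xi\mid\mathcal B^N]-\xi'\|_1\le\varepsilon$.*

*Proof.* By (b), $E[\xi\mid\mathcal B^N]$ is a Cauchy sequence with a $\mathcal B$-measurable limit $\bar\xi$. By (a), a bounded $\mathcal B$-measurable $\zeta$ is the limit of uniformly bounded $\mathcal B^N$-measurable $\zeta_N$. Thus $E\zeta\bar\xi=\lim E\zeta_N\xi=E\zeta\xi$. ∎

## 3. $m$-stopping of Cox cluster processes

Let $D=(0,1)^d$, and call $z_d$ the *time* of $z\in D$. Ordinary sequences correspond to $d=1$. On $\mathbb Z^d$, write $u\prec v$ if the last nonzero coordinate of $v-u$ is positive. For a configuration $\omega\in\Omega=[-\infty,\infty)^{\mathbb Z^d}$, put

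$$(S_v\omega)_u=\omega_{v+u},\qquad\omega^-=(\omega_u)_{u\preceq0},\qquad\omega^*=\sup_u\omega_u .$$

Let $(\mathcal G_s)_{0\le s\le1}$ be a complete right-continuous filtration with $\mathcal G_0$ trivial. A random measure on $D$ is *adapted* if, for each $s$, its restriction to times $\le s$ is $\mathcal G_s$-measurable. The limit model has two ingredients.

- $Z$ is a finite adapted measure with $Z(D)>0$, such that $A_s=Z\{z_d\le s\}$ is continuous.
- $Q$ is a measure on configurations with $\omega^*>-\infty$ and $\omega_u\to-\infty$ as $|u|\to\infty$. For all real $\ell$ and all $u$, we assume $0<Q(\omega^*>\ell)<\infty$ and $Q(\omega_u=\ell)=0$.

Given $\mathcal G_1$, let the *clusters* $(\zeta_i,\eta_i)$ form a Poisson process with intensity $Z\otimes Q$. Their times are distinct. Define

$$\Xi=\sum_i\ \sum_{u:\ \eta_{i,u}>-\infty}\delta_{(\zeta_i,S_u\eta_i)},\qquad M=\sup_i\eta_i^* .$$

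We assume the boundedness condition

**(B)** $\quad EM^+<\infty$.

It implies $\int(\omega^*)^+dQ<\infty$. We do not assume that $Z(D)$ is integrable; for the free field it is not. Let $\Xi_s$ be the part of $\Xi$ with times $\le s$. Put $\mathcal H_s=\mathcal G_s\vee\sigma(\Xi_s)$ and $\mathcal H=\mathcal H_1$.

**Lemma 3.1.** (a) *A càdlàg $(\mathcal G_s)$-adapted process is a.s. continuous at all cluster times.*

(b) *Let $\xi=\xi_0e^{-\langle\Xi,F\rangle}$, where $\xi_0$ is bounded and $\mathcal G_1$-measurable, and $F(z,\omega)\ge0$ vanishes for $\omega_0$ below some level. Such variables span a dense subspace of $L^1(\mathcal H)$. Moreover,*

$$E[\xi\mid\mathcal H_s]=e^{-\langle\Xi_s,F\rangle}L_s$$

*for a bounded càdlàg $(\mathcal G_s)$-adapted process $L$.*

*Proof.* (a) The countably many jump times are $\mathcal G_1$-measurable, and $A$ is continuous.

(b) The variables form a multiplicative class generating $\mathcal H$. The conditional law of $\Xi_s$ given $\mathcal G_1$ is $\mathcal G_s$-measurable. Hence $\mathcal H_s$ and $\mathcal G_1$ are conditionally independent given $\mathcal G_s$. Put

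$$J_s=\int_{z_d\le s}\int\big(1-e^{-\sum_uF(z,S_u\omega)}\big)\,Q(d\omega)Z(dz).$$

The Poisson Laplace formula gives the assertion with $L_s=e^{J_s}E[\xi_0e^{-J_1}\mid\mathcal G_s]$. ∎

Fix a level $\ell$. The points of $\Xi$ with $\omega_0>\ell$ are the *exceedances*. We order them by time, and within a cluster by $\prec$, as $(z_k,\omega^k)$, $k\le K$. Let $t_k$ be the time of $z_k$, with $t_k=\infty$ for $k>K$. The information at the $k$th exceedance is

$$\mathcal B_k=\sigma\big(z_k,\ (\omega^k)^-,\ B\cap\{s<t_k\}:\ s\le1,\ B\in\mathcal H_s\big).$$

Thus the observer knows everything before time $t_k$, and the part of the current cluster which has been read. These $\sigma$-fields increase. The value with guarantee $\ell$ is

$$u^m(\ell)=\sup_aE\big[\ell\vee\max\{\omega_0^k:\ k\le K,\ a_k=1\}\big],$$

where $a$ runs through the selections for $(\mathcal B_k)_{k\ge1}$.

A *cluster rule* is a Borel set $\mathsf R$ of past configurations $\omega^-$ with $\omega_0>\ell$. With $j$ stops available, it selects the first $j$ sites $u$ for which $(S_u\omega)^-\in\mathsf R$. Let $n_j(\omega)\le j$ be the number of selected sites. Let $y_j(\omega)$ be the largest selected value, or $-\infty$ if there is none.

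Denote by $\mathcal U$ the set of vectors $\psi=(\psi^0,\dots,\psi^m)$ of nondecreasing 1-Lipschitz functions on $[\ell,\infty)$. For $\psi\in\mathcal U$ define

$$\Gamma^j\psi(x)=\sup_{\mathsf R}\int\big[\psi^{j-n_j(\omega)}(x\vee y_j(\omega))-\psi^j(x)\big]\,Q(d\omega).\tag{3.1}$$

This is finite and nonnegative. The rules are separable for convergence in $Q$-measure of the selected sets. So the supremum may be taken over a fixed countable family, and almost optimal rules can be chosen measurably.

**Theorem 3.2 (Optimal $m$-stopping of Cox cluster processes).** *There is a unique $(\mathcal G_s)$-adapted $\mathcal U$-valued process $U$ such that each $s\mapsto U_s^j(x)$ is càdlàg, is of class (D), and satisfies*

$$U_s^j(x)=E\Big[x+\int_s^1\Gamma^jU_r(x)\,dA_r\ \Big|\ \mathcal G_s\Big],\qquad0\le j\le m,\ x\ge\ell.\tag{3.2}$$

*Moreover, $u^m(\ell)=U_0^m(\ell)$.*

*Proof.* Put $q=Q(\omega^*>\ell)$ and $\Lambda\psi=\psi+q^{-1}\Gamma\psi$. Then

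$$\Lambda^j\psi(x)=\sup_{\mathsf R}\int\psi^{j-n_j}(x\vee y_j)\,Q(d\omega\mid\omega^*>\ell).$$

So $\Lambda$ preserves $\mathcal U$, is monotone, and commutes with increasing limits. Starting from $U^{(0),j}_s(x)=x$, define

$$U_s^{(n+1),j}(x)=E\Big[xe^{-q(A_1-A_s)}+\int_s^1qe^{-q(A_r-A_s)}\Lambda^jU_r^{(n)}(x)\,dA_r\ \Big|\ \mathcal G_s\Big].\tag{3.3}$$

We take càdlàg versions for rational $x$ and extend by continuity in $x$. These processes increase with $n$. If $y_j$ is replaced by $\omega^*$, the recursion yields the conditional mean of the maximum of $x$ and the next $n$ clusters above $\ell$. Therefore

$$x\le U_s^{(n),j}(x)\le E[x\vee M\mid\mathcal G_s].\tag{3.4}$$

Let $\tau_i$ be the time of the $i$th cluster above $\ell$. Put $\tau_0=0$, and $\tau_i=1$ if there is no such cluster. Let $\mathcal K_i^-$ be generated by $\mathcal H_{\tau_i-}$ and the location of this cluster. Let $\mathcal K_i$ contain in addition its configuration, seen from its first exceedance.

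Allow stops only in the first $n$ clusters. We claim that, after the $i$th cluster, the conditional value given $\mathcal K_i$ with $j$ stops left and guarantee $x$ is $U_{\tau_i}^{(n-i),j}(x)$.

This is clear for $i=n$. Suppose that it holds for $i$. By Lemma 3.1(a), $U_{\tau_i}^{(n-i)}$ is $\mathcal K_i^-$-measurable. On $\{\tau_i<1\}$ the configuration is independent of $\mathcal K_i^-$ and has, up to a shift, the law $Q(\cdot\mid\omega^*>\ell)$. Given $\mathcal K_i^-$, the decisions inside the cluster form a cluster rule. On this event the value given $\mathcal K_i^-$ is therefore $\Lambda^jU_{\tau_i}^{(n-i)}(x)$.

Given $\mathcal G_1\vee\mathcal K_{i-1}$, the time $\tau_i$ has the survival function $e^{-q(A_r-A_{\tau_{i-1}})}$ for $\tau_{i-1}\le r<1$. By Lemma 3.1(b) with $F=0$, all $(\mathcal G_s)$-martingales are $(\mathcal H_s)$-martingales. Optional sampling at $\tau_{i-1}$ in (3.3) now gives the claim for $i-1$.

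Let $U=\lim_nU^{(n)}$. The claim for $i=0$ and (B) give $u^m(\ell)=U_0^m(\ell)$. Monotone convergence and Doob's inequality show that $U$ is a càdlàg fixed point of (3.3). Thus

$$e^{-qA_s}U_s^j(x)+\int_0^sqe^{-qA_r}\Lambda^jU_r(x)\,dA_r$$

is a martingale. By integration by parts, $U_s^j(x)+\int_0^s\Gamma^jU_r(x)\,dA_r$ is a local martingale. By (3.4), $U^j(x)$ is of class (D). Since $\Gamma\ge0$, localization gives (3.2).

For uniqueness, let $\tilde U$ be a second solution, and assume inductively that the components below $j$ agree. Fix $s$ and $x$, and let $\sigma$ be the first $r\ge s$ with $U^j_r(x)\le\tilde U^j_r(x)$. Then $\sigma\le1$. The expression (3.1) depends on $\psi^j$ only through $\psi^j(x)$, and is nonincreasing in this number. Hence

$$U_s^j(x)-\tilde U_s^j(x)\le E[U_\sigma^j(x)-\tilde U_\sigma^j(x)\mid\mathcal G_s]\le0 .$$

Equality follows by symmetry. ∎

For deterministic $Z$ and one-point clusters, (3.2) reduces to the differential equations of Faller and Rüschendorf (2011, Theorem 3.3) for an intensity of product form.

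## 4. Explicit form of the value for Gumbel intensities

In this section we assume, for some $\alpha>0$,

$$Q(\omega-y\in\cdot)=e^{-\alpha y}Q\quad(y\in\mathbb R),\qquad Q(\omega^*>0)=1.\tag{4.1}$$

Then $P(M\le y\mid\mathcal G_1)=\exp(-Z(D)e^{-\alpha y})$. Using cluster rules at level $0$, define

$$\theta=\alpha\sup_{\mathsf R}\int y_1^+\,dQ.$$

Since $\alpha\int(\omega^*)^+dQ=1$, we have $0<\theta\le1$.

With one stop and continuation value $y\ge x$, it is useless in (3.1) to accept values $\le y$. By (4.1), the process $U_s=U_s^1(x)$ therefore solves

$$U_s=E\Big[x+\frac\theta\alpha\int_s^1e^{-\alpha U_r}dA_r\ \Big|\ \mathcal G_s\Big].\tag{4.2}$$

For a probability measure $\mu$ and a finite measure $\rho$, put $H(\mu|\rho)=\int\log(d\mu/d\rho)\,d\mu$, or $+\infty$ if $\mu\not\ll\rho$. We write $\|\cdot\|$ for the total variation norm.

**Theorem 4.1 (Entropy formula).** *Suppose that $\kappa_1=\inf_xu^1(x)>-\infty$. Then*

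$$\alpha\kappa_1=\log\theta-\min_\mu EH(\mu|Z),\tag{4.3}$$

*where $\mu$ runs through the adapted probability measures on $D$. The minimizer $\mu^*$ is unique, and every such $\mu$ satisfies*

$$EH(\mu|Z)\ge EH(\mu^*|Z)+\tfrac12E\|\mu-\mu^*\|^2.\tag{4.4}$$

*Proof.* Add to $D$ a point $\partial$ with time $1$, which stands for taking the guarantee. For adapted probability measures on $D\cup\{\partial\}$, put

$$\rho_x=\theta Z+e^{\alpha x}\delta_\partial,\qquad\Psi_x(\mu)=-EH(\mu|\rho_x).$$

Let $J_s=\int_0^s\theta e^{-\alpha U_r}dA_r$. By (4.2), $L=\alpha U+J$ is a uniformly integrable martingale. Let $\mu^x$ have the density $e^{-L_s}$ with respect to $\rho_x$ at points with time $s$. Then $\mu^x(D)=1-e^{-J_1}$ and $\mu^x(\partial)=e^{-J_1}$. So $\mu^x$ is an adapted probability measure.

The time marginal of an adapted $\mu$ is a randomized stopping time. Hence $E\int L\,d\mu=L_0$, and

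$$\Psi_x(\mu)=\alpha u^1(x)-EH(\mu|\mu^x).\tag{4.5}$$

For $x'<x$ we have $\Psi_x(\mu^{x'})\ge\Psi_{x'}(\mu^{x'})=\alpha u^1(x')$. Thus $u^1$ is nondecreasing, and

$$EH(\mu^{x'}|\mu^x)\le\alpha\big(u^1(x)-\kappa_1\big).$$

By Pinsker's inequality there is an adapted $\mu^*$ with $E\|\mu^x-\mu^*\|^2\to0$ as $x\to-\infty$. Lower semicontinuity of $H$, Fatou's lemma and (4.5) give $\Psi_x(\mu^*)\ge\alpha\kappa_1$ for all $x$. Since $\Psi_x(\mu^*)=\Psi_0(\mu^*)+\alpha xE\mu^*(\partial)$, it follows that $\mu^*(\partial)=0$.

If $\mu(\partial)=0$, then $\Psi_x(\mu)=\log\theta-EH(\mu|Z)$ does not depend on $x$. Apply Pinsker's inequality in (4.5) and let $x\to-\infty$. This gives

$$\log\theta-EH(\mu|Z)\le\alpha\kappa_1-\tfrac12E\|\mu-\mu^*\|^2,$$

and both assertions follow. ∎

We have $\alpha EM=\gamma+E\log Z(D)$. This is finite by (B) and $EM\ge\kappa_1$. Therefore (4.3) is equivalent to (1.3) with $\kappa_\infty=EM$.

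## 5. Approximation under strong dependence

Let $X^N_v$, $v\in D_N=\{1,\dots,N-1\}^d$, be integrable variables. They are observed in the order $\prec$ and are adapted to a filtration $(\mathcal F_v^N)$. Put $X_v^N=-\infty$ outside $D_N$. The time of $v$ is $v_d/N$, and $\mathcal F^N(s)$ is the $\sigma$-field at the last site with time $\le s$. Define

$$V_N^m(x)=\sup E[x\vee X_{T_1}^N\vee\dots\vee X_{T_m}^N],\qquad V_N^m=V_N^m(-\infty),$$

$$M_N=\max_vX^N_v,\qquad\Xi_N=\sum_{v\in D_N}\delta_{(v/N,S_vX^N)} .$$

All these variables are taken on one probability space with a limit model as in Section 3. A *test function* is a bounded continuous function on $\Omega$ which depends on finitely many coordinates. We use the following conditions.

**(C)** *Point process convergence.* For each $\ell$, the restriction of $\Xi_N$ to $\{\omega_0>\ell\}$ converges a.s. weakly to that of $\Xi$.

**(M)** *Macroscopic information.* $\mathcal F^N(s)\to\mathcal H_s$ for $0<s\le1$.

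**(P)** *Local prediction.* For each $\ell$, each test function $b$ and each $\varepsilon>0$, there is a test function $b'$ of $\omega^-$ with

$$\limsup_NP\Big(\exists v:\ X^N_v>\ell,\ \big|E[b(S_vX^N)\mid\mathcal F_v^N]-b'(S_vX^N)\big|>\varepsilon\Big)\le\varepsilon .$$

**(U)** *Uniform integrability.* The sequence $(M_N^+)$ is uniformly integrable.

**(R)** *Reserve stops.* There are constants $c,C>0$, times $s_k<1$ and, for large $N$, stopping sites $R_k=R_k^N$ with time $>s_k$, such that

$$\varepsilon_k:=\limsup_NE\big[(X^N_{R_k}+Ck)^-+(M_{N,k}+2ck)^+\big]\to0\qquad(k\to\infty).$$

Here $M_{N,k}$ is the maximum over the sites with time $>s_k$.

Condition (M) replaces asymptotic independence. Conditions (M) and (P) concern separate scales, and the next result combines them.

Fix $\ell$. Let $\rho_1\prec\rho_2\prec\cdots$ be the $K_N$ sites with $X_v^N>\ell$. For $k>K_N$, put $\rho_k=\infty$ and $\mathcal F^N_\infty=\mathcal F^N(1)$.

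**Proposition 5.1 (Convergence of information at exceedances).** *Assume* (C), (M) *and* (P). *Almost surely, $K_N=K$ for large $N$ and*

$$(\rho_k/N,\ S_{\rho_k}X^N)\to(z_k,\omega^k),\qquad k\le K.\tag{5.1}$$

*Moreover, $\mathcal F^N_{\rho_k}\to\mathcal B_k$ for every $k$.*

*Proof.* By (C), $K_N=K$ eventually and the points converge in some order. Let $v$ be the site which approximates the first exceedance of a cluster. If the cluster has another exceedance at offset $u$, then $v+u$ approximates it. By counting, these sites exhaust the exceedances. The order is translation invariant and cluster times are distinct, so (5.1) follows.

We apply Lemma 2.2. The variables $z_k$ and $(\omega^k)^-$ are attainable by (5.1). For $B\in\mathcal H_s$, the product of $P(B\mid\mathcal F^N(s))$ and the indicator that $\rho_k$ has time $>s$ is $\mathcal F^N_{\rho_k}$-measurable. By (M) it tends to the indicator of $B\cap\{s<t_k\}$. This proves condition (a).

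For condition (b), take $\xi$ and $L$ as in Lemma 3.1(b). By (M) with $s=1$,

$$1_{\{\rho_k=\infty\}}E[\xi\mid\mathcal F_{\rho_k}^N]\to1_{\{k>K\}}\xi,$$

and the limit is $\mathcal B_k$-measurable. On the complementary event we proceed in two steps.

First we remove the macroscopic future. Round the time of $\rho_k$ up to a multiple $\sigma_N$ of $1/p$, and round $t_k$ up to $\sigma$ in the same way. On $\{k\le K\}$ we have $\sigma_N=\sigma$ eventually. Applying (M) at the $p$ grid points gives

$$1_{\{\rho_k<\infty\}}E[\xi\mid\mathcal F^N(\sigma_N)]\to1_{\{k\le K\}}e^{-\langle\Xi_\sigma,F\rangle}L_\sigma\quad\text{in }L^1 .$$

As $p\to\infty$, right continuity and Lemma 3.1(a) show that the right side tends to

$$\hat\xi=1_{\{k\le K\}}e^{-\langle\Xi_{t_k},F\rangle}L_{t_k-}.$$

By the tower property, it is enough to verify condition (b) for $\hat\xi$.

Next we remove the unread part of the cluster. Only one cluster has time $t_k$, so $\hat\xi$ is measurable with respect to $\mathcal B_k\vee\sigma(\omega^k)$. By density we may replace it by $\zeta\,b(\omega^k)$. Here $b$ is a test function, and $\zeta$ is bounded, $\mathcal B_k$-measurable and zero on $\{k>K\}$.

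By condition (a), $\zeta$ is the limit of uniformly bounded $\mathcal F^N_{\rho_k}$-measurable variables $\zeta_N$, which we take to vanish on $\{\rho_k=\infty\}$. By (5.1),

$$E[\zeta\,b(\omega^k)\mid\mathcal F^N_{\rho_k}]-\zeta_NE[b(S_{\rho_k}X^N)\mid\mathcal F^N_{\rho_k}]\to0\quad\text{in }L^1 .$$

Take $b'$ from (P), truncated at $\|b\|_\infty$. The second term is then asymptotically within $O(\varepsilon)$ of $\zeta\,b'(\omega^k)$, which is $\mathcal B_k$-measurable. ∎

**Theorem 5.2 (Approximation theorem).** *Assume* (C), (M), (P) *and* (U).

(a) *$V_N^m(x)\to u^m(x)$ for all $x\in\mathbb R$.*

(b) *If* (R) *holds, then $\kappa_m=\lim_{x\to-\infty}u^m(x)$ is finite and $V_N^m\to\kappa_m$.*

(c) *If $M$ is a.s. attained at exactly one point of $\Xi$, then the best choice probabilities $\sup P(X^N_{T_1}\vee\dots\vee X^N_{T_m}=M_N)$ converge.*

*Proof.* (a) Take $\ell=x$. Only exceedances are worth selecting, so we have a selection problem for $(\mathcal F^N_{\rho_k})_k$. Restricting it to $k\le n$ costs at most $E[(M_N-x)^+;K_N>n]$. By (C) and (U) this is uniformly small for large $n$, and the same holds in the limit model. For fixed $n$, the payoffs converge in $L^1$ by (5.1) and (U). Now apply Propositions 5.1 and 2.1.

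(b) By (R), $\liminf_NV_N^m>-\infty$. By (a), $\limsup_NV_N^m\le\kappa_m$. So $\kappa_m$ is finite.

Put $x=-ck$. Take a selection which is optimal for the guarantee $x$ and selects only values above $x$. Let $G\ge x$ be its reward, and let $B$ be the event that it makes no stop up to time $s_k$. On $B$, replace it by the single stop $R_k$. Outside $B$ the guarantee is not used, and on $B$ we have $G\le M_{N,k}^+$. Hence

$$V_N^m(x)-V_N^m\le E[G-X^N_{R_k};B]\le EM_{N,k}^++E(X^N_{R_k}+Ck)^-+Ck\,P(B).$$

Now $P(B)\le P(G=x)+P(M_{N,k}>x)$. The second term is bounded by Markov's inequality and (R). For the first, use the same selection with the guarantee $x/2$ to get

$$\tfrac12ck\,P(G=x)\le V_N^m(x/2)-V_N^m(x).$$

Altogether,

$$\limsup_N\big(V_N^m(x)-V_N^m\big)\le\Big(1+\frac Cc\Big)\varepsilon_k+\frac{2C}c\big(u^m(x/2)-u^m(x)\big).$$

The right side tends to zero as $k\to\infty$.

(c) Restricting to the first $n$ exceedances of $\ell$ changes the value by at most $P(M_N\le\ell)+P(K_N>n)$. This is small if first $-\ell$ and then $n$ are large. The restricted payoffs converge by (5.1) and the uniqueness of the maximum. We conclude as in (a). ∎

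## 6. Optimal $m$-stopping of the Gaussian free field

Let $d=2$ and $X_v^N=h_v-b_N$, with the natural filtration. Let $\Phi$ be the continuum free field on $D$ with covariance $4(-\Delta)^{-1}$ and zero boundary values. Let $\mathcal G_s$ be the completed $\sigma$-field of $\Phi$ on $\{z_2<s\}$. This filtration is right-continuous.

With the circle averages $\Phi_\varepsilon$, the critical Liouville measure is the vague limit in probability

$$Z(dz)=c_0\lim_{\varepsilon\to0}\sqrt{\log(1/\varepsilon)}\;\varepsilon^2e^{\alpha\Phi_\varepsilon(z)}dz\tag{6.1}$$

[Duplantier, Rhodes, Sheffield and Vargas (2014), Powell (2018); see Biskup, Gufler and Louidor (2024), Section 2]. The constant $c_0$ is fixed by (F1) below. By (6.1), $Z$ is adapted, and adding a continuous function $f$ to $\Phi$ turns $Z$ into $e^{\alpha f}Z$.

We use the following known results.

**(F1)** [Biskup and Louidor (2018), Theorem 2.1, and (2020), Theorem 2.9.] Let $r_N\to\infty$ and $r_N/N\to0$. Consider the points $(v/N,\ h_v-b_N,\ (h_v-h_{v+u})_u)$, where $v$ runs through the sites at which $h$ is maximal within distance $r_N$. They converge in law, vaguely on $\bar D\times(-\infty,\infty]\times\overline{\mathbb R}^{\mathbb Z^2}$, to a Cox process with intensity $Z\otimes\alpha e^{-\alpha y}dy\otimes\nu$. The probability measure $\nu$ is carried by real configurations $\phi\ge0$ with $\phi_0=0$ and $\phi_u\to\infty$.

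**(F2)** [Biskup and Louidor (2020), Theorems 2.1 and 2.4, Corollary 2.2.] $Z$ is a.s. finite and nonatomic, and charges all nonempty open sets. A given Lebesgue null set has a.s. no mass. The same holds in rectangles and discs, and dilating the domain by $r$ multiplies the measure by $r^4$ in law. If $D$ is cut into two rectangles, then $Z$ has the law of a positive random density times the sum of independent such measures on the two parts.

**(F3)** [Ding and Zeitouni (2014), Theorem 1.1.] For each $\ell$, the probability that two sites with $X^N>\ell$ have a distance between $r$ and $N/r$ tends to zero, as $N\to\infty$ and then $r\to\infty$.

**(F4)** [Ding, Roy and Zeitouni (2017), Proposition 1.1.] Let $Y$ be a centered Gaussian field on $D_N$ such that, for all $v,w$,

$$\operatorname{Var}Y_v\le g\log N+C_0,\qquad\operatorname{Var}Y_v-\operatorname{Cov}(Y_v,Y_w)\le g\log^+|v-w|+C_0 .$$

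The field $h$ satisfies this. Then for $B\subset D_N$ and $t\in\mathbb R$,

$$P\big(\max_BY\ge b_N+t\big)\le C\,(|B|/N^2)^{1/2}(1+t^+)e^{-\alpha t},$$

where $C$ depends only on $C_0$.

We also use the Markov property of the free field and standard random walk estimates [Lawler and Limic (2010)]. Let $Q$ be the image of $\alpha e^{-\alpha y}dy\otimes\nu$ under $(y,\phi)\mapsto y-\phi$. It satisfies (4.1).

**Theorem 6.1 (Optimal $m$-stopping of the free field).** *The pair $(Z,Q)$ defines a limit model as in Section 3, and $EM_N\to\kappa_\infty:=EM\in\mathbb R$.*

(a) *For every $m$, (1.2) holds with the finite constant $\kappa_m=\lim_{x\to-\infty}u^m(x)$, where $u^m$ is given by Theorem 3.2. The optimal probability of selecting the maximum with $m$ stops converges as well.*

(b) *Formula (1.3) holds, and its three terms are strictly positive. If stopping sites $T_N$ satisfy $EX^N_{T_N}\to\kappa_1$, then $T_N/N$ converges in distribution to the law $E\mu^*$.*

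(c) *There are $c,C>0$ such that (1.4) holds for all $m$.*

We first verify the conditions of Section 5. For part (b) we need them also with a trend.

**Proposition 6.2.** *For $f\in C(\bar D)$, the variables $h_v-b_N+f(v/N)$ satisfy* (C), (M), (P), (U) *and* (R) *on a suitable probability space, with the limit model $(e^{\alpha f}Z,Q)$.*

*Proof.* Conditions (U) and (B) follow from (F4) and (F1).

*Continuity of $A$.* Suppose that a horizontal line has positive mass. Since $Z$ has no atoms, there is a rational $r$ such that the line has positive mass on both sides of $\{z_1=r\}$. Cut $D$ there and use (F2). The left measure charges only countably many horizontal lines. Their union is a null set, which a.s. has no mass under the independent right measure. So a.s. no such line exists.

*Condition* (C). By (F3), with probability close to one, every exceedance of $\ell$ is within a fixed distance $r$ of exactly one of the local maxima in (F1). The exceedances are thus obtained from these maxima by shifts with $|u|\le r$. Letting $r\to\infty$ shows that, for $f=0$, $\Xi_N\to\Xi$ in law. The topology is that of convergence of integrals of bounded continuous functions vanishing for $\omega_0$ below some level.

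We need this convergence jointly with the field. Without the configuration marks, this is in Biskup, Gufler and Louidor (2024), and we use the Cameron–Martin identity which appears there. Put $h(\rho)=N^{-2}\sum_v\rho(v/N)h_v$. Let $\Theta_f$ map each point $(z,\omega)$ to $(z,\omega+f(z))$.

For $f\in C_c^\infty(D)$, the law of $h+f(\cdot/N)$ has a density $e^{\lambda_N-\frac12\operatorname{Var}\lambda_N}$ with respect to that of $h$. Here $\lambda_N$ is linear in $h$, and $\lambda_N-h(-\Delta f/4)\to0$ in $L^2$. Every joint limit point $(\Phi,\Xi')$ of the field averages and $\Xi_N$ therefore satisfies

$$E\big[e^{\lambda-\frac12\operatorname{Var}\lambda}F(\Xi')\big]=EF(\Theta_f\Xi),\qquad\lambda=\Phi(-\Delta f/4),$$

for bounded continuous $F$. These identities determine the joint law. The pair $(\Phi,\Xi)$ of Section 3 satisfies them too. Indeed, by (4.1), $\Theta_f$ changes the intensity $Z$ into $e^{\alpha f}Z$, and so does the shift of $\Phi$ by $f$.

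By Skorohod's theorem we may assume that $\Xi_N\to\Xi$ a.s., and that $h(\rho)\to\Phi(\rho)$ a.s. for a countable dense set of $\rho$. Note that $\Xi_N$ determines $h$. Convergence of the Green functions then gives $h(\rho)\to\Phi(\rho)$ in $L^2$ for all $\rho\in C_c^\infty(D)$. With a trend $f$ the limit is $\Theta_f\Xi$. This proves (C).

*Condition* (M). The $\sigma$-fields do not depend on the trend, so let $f=0$. The $\sigma$-field $\mathcal H_s$ is generated by variables $\Phi(\rho)$ and $\langle\Xi,F\rangle$ with spatial support in compact subsets of $\{z_2<s\}$. Here $F$ is bounded and continuous, depends on finitely many coordinates, and vanishes below some level. These variables are attainable along $\mathcal F^N(s)$. This settles the case $s=1$.

For $s<1$, let $D^+=D\cap\{z_2>s\}$ and $\varphi_N=E[h\mid\mathcal F^N(s)]$. Above time $s$, $\varphi_N$ is discrete harmonic. The field $h-\varphi_N$ is a free field there, independent of $\mathcal F^N(s)$. Let $\varphi=E[\Phi\mid\mathcal G_s]$ be the corresponding harmonic function on $D^+$.

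For $\rho\in C_c^\infty(D^+)$, choose $\mathcal F^N(s)$-measurable $\zeta_N\to\varphi(\rho)$ in $L^2$. Then

$$\|\zeta_N-\varphi_N(\rho)\|_2^2=\|h(\rho)-\zeta_N\|_2^2-\|h(\rho)-\varphi_N(\rho)\|_2^2\to0,$$

since both terms tend to the variance of the free field on $D^+$ tested with $\rho$. The variances of $\varphi_N$ are bounded on compact subsets of $D^+$. By the gradient estimate for harmonic functions, the rescaled $\varphi_N$ have tight local Lipschitz constants. Hence they converge to $\varphi$ locally uniformly, in probability.

Let $\mathcal H'$ be generated by $\Phi-\varphi$ and $\Theta_{-\varphi}\Xi$, both restricted to $D^+$. Then $\mathcal H=\mathcal H_s\vee\mathcal H'$ up to null sets. The generators of $\mathcal H'$ are limits in probability of the same functionals of $h-\varphi_N$. So every $\mathcal H'$-measurable variable is a limit of variables independent of $\mathcal F^N(s)$. For bounded $\zeta$ and $\zeta'$, measurable with respect to $\mathcal H_s$ and $\mathcal H'$, we obtain

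$$E[\zeta\zeta'\mid\mathcal F^N(s)]\to\zeta\,E\zeta'.$$

Lemma 2.2 gives (M).

*Condition* (P). We first control the field around all exceedances at once. Put $h=0$ outside $D_N$, and let $G_N$ be the Green function. The maximum principle in $w$ gives

$$|G_N(w,v)-G_N(w,v+u)|\le C\log(2+|u|)\qquad\text{for all }u,v,w .$$

For fixed $u$, the covariance of the field

$$Y_v=h_v+\frac{h_v-h_{v+u}}{\log(2+|u|)}$$

thus differs from $G_N$ by a constant at most. So (F4) applies to $Y$, uniformly in $u$. The probability that some exceedance $v$ has $h_v-h_{v+u}>C_1(1+|u|)^{1/2}$ is therefore at most

$$C\exp\Big(-\frac{\alpha C_1(1+|u|)^{1/2}}{2\log(2+|u|)}\Big).$$

The sum over $u$ tends to zero as $C_1\to\infty$. Together with (F4) for $h$, this yields $C_2$ and $\delta>0$ such that the following holds with probability at least $1-\varepsilon$ for large $N$. Every exceedance $v$ has distance at least $\delta N$ from the boundary, and

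$$|h_{v+u}-b_N|\le C_2(1+|u|)^{1/2}\qquad\text{whenever }v+u\in D_N.\tag{6.2}$$

Let $G_+$ and $\Pi$ be the Green function and the exit law of simple random walk in $\{w\succ0\}$. The measure $\Pi(w,\cdot)$ is carried by two rows. Comparison with a half plane shows that $G_+$ is finite and that $\Pi(w,u)\le C_w(1+|u|)^{-2}$.

Given $\mathcal F_v^N$, the variables $h_{v+w}-b_N$, $w\succ0$, are Gaussian. Their covariance converges pointwise to $G_+$, uniformly over the sites $v$ just described. Their mean is the average of $h-b_N$ under the exit law from the unread part of $D_N$.

This exit law gives mass $O(1/N)$ to the boundary of the square, where $h-b_N=O(\log N)$. At the other sites it is bounded by $\Pi$ and converges to $\Pi$. By (6.2) and the continuity of $f$, the conditional mean of $X^N_{v+w}$ is

$$\sum_{|u|\le r}\Pi(w,u)X^N_{v+u}+O(r^{-1/2})+o(1).$$

Define $b'(\omega)$ by averaging $b$ over Gaussian future coordinates with covariance $G_+$ and mean $\sum_{|u|\le r}\Pi(\cdot,u)\omega_u$. For large $r$ this function satisfies (P).

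*Condition* (R). Put $s_j=1-2^{-j}$. Let $I_j$ be the strip of sites with time in $(s_j,s_{j+1}]$, and let $n_j=\lfloor2^{-j-2}N\rfloor$. By (F1) and (F2) there are $p>0$ and $n_0$ with the following property. For $n\ge n_0$, with probability at least $p$, the free field on $D_n$ exceeds $b_n$ at a site with distance at least $n/4$ from the boundary. Let $j_N=\log_2N+O(1)$ be the last $j$ with $n_j\ge n_0$.

For $1\le j\le j_N$, the strip $I_j$ contains $2^j$ nonadjacent translates of $D_{n_j}$. On them, $h$ is the sum of independent free fields and an independent harmonic field. With probability at least $1-(1-p)^{2^j}$, one of these free fields has a site as above. At the first such site the harmonic field has variance at most $Cj$. Also $b_N-b_{n_j}\le Cj$. Hence, for some $C_3$,

$$P\big(\max_{I_j}X^N<-C_3j\big)\le Ce^{-cj},\qquad1\le j\le j_N.\tag{6.3}$$

Let $R_k$ be the first site which lies in some $I_j$, $k\le j\le j_N$, and has $X_v^N\ge-C_3j$. If there is none, let $R_k$ be the last site of $D_N$. The value at that site has $L^4$-norm $O(\log N)$, and it is used with probability $O(N^{-c})$. Thus (6.3) gives

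$$E\big[((X^N_{R_k}+C_3k)^-)^2\big]\le C\sum_{j>k}j^2e^{-cj}+o(1).\tag{6.4}$$

By (F4), $E(M_{N,k}+2c'k)^+\le C2^{-k/2}e^{2\alpha c'k}$. This tends to zero for small $c'>0$, and (R) follows. ∎

*Proof of Theorem 6.1.* By (U), (6.4) and $M_N\ge X^N_{R_1}$, the sequence $(M_N)$ is uniformly integrable. So $EM_N\to EM$.

The bound (6.2) passes to the limit. Hence the proof of (P) and Proposition 5.1 show that, for $w\succ0$ and on $\{k\le K\}$,

$$\text{given }\mathcal B_k,\quad\omega^k_w\ \text{ has the law }\ \mathcal N\Big(\sum_u\Pi(w,u)\omega^k_u,\ G_+(w,w)\Big).\tag{6.5}$$

**(a)** By (6.5), two values in one cluster are a.s. different. By (4.1), so are the maxima of different clusters. Now apply Proposition 6.2 and Theorem 5.2.

**(b)** Formula (1.3) follows from Theorem 4.1.

To see that $\theta<1$, let $e=(1,0)$. Let $\beta(\omega)>0$ be the mean of $(\omega_e-\omega_0)^+$ under the law (6.5); it is a function of $\omega^-$. A cluster rule which stops at $u$ loses at least $(\omega_{u+e}-\omega_u)^+$ against $\omega^*$. If it does not stop, it loses $(\omega^*)^+$. Applying (6.5) to the first cluster above level $0$ gives, for every rule,

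$$\frac1\alpha-\int y_1^+dQ\ \ge\ \int_{\omega^*>0}\min\Big\{\omega^*,\ \min_{u:\ \omega_u>0}\beta(S_u\omega)\Big\}\,dQ .$$

The right side is positive and does not depend on the rule. Hence $\theta<1$.

Suppose that the entropy term vanishes. Then $Z/Z(D)=\mu^*$ is adapted, so $Z(D)$ is $\mathcal G_{1/2}$-measurable. Shift $\Phi$ by a smooth nonzero $f\ge0$ with compact support in the upper half of $D$. The shift preserves null sets and leaves $\mathcal G_{1/2}$-measurable variables unchanged. But it strictly increases $Z(D)$, which is a contradiction.

For the stopping site, let $\kappa_1(f)$ be the limit value with the trend $f\in C(\bar D)$. By Proposition 6.2 and (4.3),

$$\alpha\kappa_1(f)=\log\theta+\max_\mu E\Big[\alpha\int f\,d\mu-H(\mu|Z)\Big].$$

With (4.4) this gives, for real $t$,

$$\kappa_1(tf)\le\kappa_1+tE\int f\,d\mu^*+\tfrac12\alpha t^2\|f\|_\infty^2 .$$

On the other hand, $\limsup_NE[X^N_{T_N}+tf(T_N/N)]\le\kappa_1(tf)$. Subtract $\kappa_1$, divide by $t$, and let $t\to0$ from both sides. We obtain $Ef(T_N/N)\to E\int f\,d\mu^*$.

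**(c)** *Lower bound.* We construct shifts of the field which agree on the past and favor different strips for the maximum.

Let $o$ be the center of $D$, and let $B_i$ be the open disc around $o$ with radius $r_i=2^{-i-2}$. Put $a_i=\frac12-r_i$ and $B_j'=B_{j-1}\cap\{z_2<a_j\}$. Then $B_j'$ lies in the strip $\Sigma_j=\{a_{j-1}<z_2\le a_j\}$.

For $i\ge0$, decompose $\Phi$ on $B_{i-1}$ into a free field and a harmonic function $\varphi_i$. The values $\varphi_i(o)$ are circle averages and form a Gaussian random walk. The oscillations of $\varphi_i$ on $B_i$ are bounded in $L^2$. By (F4), $\log^+Z(D)$ is in $L^2$. Therefore (6.1) and the scaling in (F2) give

$$\log Z(B_i)\le4\log r_i+\alpha\varphi_i(o)+O_i,\qquad\log Z(B'_{i+1})\ge4\log r_i+\alpha\varphi_i(o)-O_i',$$

where $(O_i)$ is bounded in $L^2$ and $(O_i')$ is tight. By Chebyshev's inequality and a union bound, there is a constant $\lambda$ such that for each $j\ge1$, with probability at least $\frac12$,

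$$Z(D)\le e^{\lambda(j+1)}Z(B_j'),\qquad Z(B_i)\le e^{\lambda(j-i)}Z(B_j')\quad(0\le i<j).\tag{6.6}$$

Take a smooth function $0\le\chi\le1$ which is $1$ on $B_1$ and $0$ outside $B_0$. Put

$$f_j(z)=\frac{\lambda+1}\alpha\sum_{i=0}^{j-1}\chi\big(o+2^i(z-o)\big).$$

The gradients of the summands live on disjoint annuli, so $\int|\nabla f_j|^2=Cj$. For $n\ge j$ we have $f_n=f_j$ at times $\le a_j$. On the event (6.6),

$$\int_De^{\alpha f_j}dZ\le Z(D)+\sum_{i<j}e^{(\lambda+1)(i+1)}Z(B_i)\le Ce^{(\lambda+1)j}Z(B_j')\le C'\int_{\Sigma_j}e^{\alpha f_j}dZ .$$

Let $P_j$ be the law of $h+f_j(\cdot/N)$. Let $E_j$ be the event that the maximum over $N\Sigma_j$ exceeds all values outside $N\Sigma_j$ by more than $1$. By (C) and the last display, there is $p>0$ such that, for each $j$, $P_j(E_j)\ge2p$ for large $N$.

Consider any selection with $m$ stops and reward $G$. Let $F_j$ be the event that it stops in $N\Sigma_j$, and put $n=\lceil m/p\rceil$. Since $F_j\in\mathcal F^N(a_j)$,

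$$\sum_{j\le n}P_j(F_j)=\sum_{j\le n}P_n(F_j)\le m.$$

So $P_j(F_j)\le p$ for some $j\le n$, and then $P_j(M_N-G>1)\ge p$. For large $N$ we have $E(dP_j/dP)^2\le e^{Cj}$. The Cauchy–Schwarz inequality now gives

$$E(M_N-G)\ge P(M_N-G>1)\ge p^2e^{-Cn}.$$

*Upper bound.* Let $L\ge1$. Call $v$ a *record* if $X_v^N>y_v:=(-L)\vee\max_{w\prec v}X_w^N$. Select $R_1$ and the first $m-1$ records. This finds the maximum unless $M_N\le-L$ or there are at least $m$ records. The loss is at most $M_N-X^N_{R_1}$, which is bounded in $L^2$ by (F4) and (6.4). So it suffices to bound the probability of failure by $Ce^{-c\sqrt m}$. By (6.3) and (F4), $P(|M_N|\ge L)\le Ce^{-cL}$ for large $N$.

Let $\xi_v=h_v-E[h_v\mid h_w,\ w\prec v]$ be the innovations. They are independent, with variances in $[1,C]$, and $0\le\operatorname{Cov}(\xi_v,h_w)\le C$. Thus (F4) applies to $h+\xi$.

Call $v$ *deep* if the conditional mean of $X^N_v$ given the earlier sites is below $y_v-2L$. A deep record has $X_v^N+\xi_v>L$. So a deep record exists with probability at most $Ce^{-cL}$.

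At a site which is not deep, the conditional law of $X_v^N$ has hazard rate at most $4L$ on $[y_v,y_v+1]$. Given the past and given that $v$ is a record, we therefore have $X_v^N>y_v+1/L$ with probability at least $p_0=e^{-4}$.

Apply Azuma's inequality to the indicators that the $k$th record is absent, or deep, or has an increment above $1/L$, for $k\le m$. Outside an event of probability $e^{-cm}$, the existence of $m$ records, none of them deep, forces

$$M_N\ge-L+\frac{p_0m}{2L}.$$

For large $m$ choose $L=\frac12\sqrt{p_0m}$. The right side then equals $L$. Hence the probability of failure is at most $Ce^{-c\sqrt m}$. ∎
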